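\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Bier}{\operatorname{Bier}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\even}{\operatorname{even}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Matroid polytopes and order ideals}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
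We attach a neighborly oriented matroid of rank $2k+1$ to every order ideal of $k$-subsets of $\{1,\ldots,n\}$.
For each $d\geq 5$, this produces $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ neighborly $(d-1)$-spheres on $n$ vertices
that bound matroid polytopes. It follows that almost all neighborly oriented matroids of any fixed rank at least six
are not realizable. A parallel construction with ideals in the Boolean lattice shows that every Bier sphere bounds
a matroid polytope, which answers a question of Holleben and Yang.
\end{quote}}

\section{Introduction}
Matroid polytopes lie between convex polytopes and spheres. The vertices of a simplicial polytope, put in general position,
determine a uniform oriented matroid, and the proper faces of any acyclic uniform oriented matroid form a simplicial sphere.
We call the spheres that arise in this way {\bf matroidal}. The standard way to prove that a sphere is not polytopal
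is to prove that it is not matroidal, so it is natural to ask how far apart the two classes are.

This question has received particular attention for neighborly spheres. In even dimension, a neighborly matroid polytope
is determined by its faces \cite{Shemer,Sturmfels}, so the oriented matroid is realizable exactly when the sphere is polytopal.
For fixed $d$, there are only $2^{O(n\log n)}$ simplicial $d$-polytopes with $n$ vertices \cite{GP,Alon}, and for $d\geq 4$ there are
$2^{\Omega(n\log n)}$ neighborly ones \cite{Shemer,Padrol}. Neighborly spheres are much more numerous:
building on the squeezed balls of Kalai \cite{Kalai}, Novik and Zheng \cite{NZ} constructed
$2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ of them for each $d\geq 5$. For neighborly matroid polytopes of even dimension,
however, the largest families that we know of in the literature are those of Padrol \cite{Padrol}.
They include many nonrealizable examples, but they have size $2^{O(n\log n)}$, and so they leave open whether realizability is the rule or the exception.

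The usual method for producing many oriented matroids is to reverse the orientations of many bases
independently of one another \cite[\S 7.4]{BLSWZ}. That method is unavailable here, because reversing a single basis
always destroys neighborliness in even dimension (Remark \ref{rigid}).

In this paper we settle the question in every dimension $d\geq 5$: almost all neighborly matroid polytopes are not realizable,
and almost all neighborly matroidal spheres are not polytopal (Corollary \ref{almost all}). More precisely, we show that
the lower bound of Novik and Zheng already holds for matroidal spheres (Theorem \ref{main}). If the dimension is allowed to vary,
the number of neighborly matroid polytopes is doubly exponential in the number of vertices (Corollary \ref{double}).
Our method does not decide the case $d=4$.\\

The construction is short enough to state here. Order the $k$-subsets of $[n]:=\{1,\ldots,n\}$ componentwise,
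and let $I$ be an order ideal. A hyperplane spanned by vertices of the cyclic $2k$-polytope is given by a
set $R=\{r_1<\cdots<r_{2k}\}$. We add one new point, and we place it on the negative side of this hyperplane exactly when
$$\{r_1,r_3,\ldots,r_{2k-1}\}\in I\qquad\text{and}\qquad \{r_2,r_4,\ldots,r_{2k}\}\notin I.$$
We prove that this rule always defines an oriented matroid (Proposition \ref{extension}), that the result is
always neighborly (Proposition \ref{neighborly}), and that many ideals can be read off from its facets (Proposition \ref{recover}).

A second large family of spheres was introduced by Bier, who associated an $(n-2)$-sphere with each
simplicial complex on $[n]$ other than the full simplex. Most Bier spheres are not polytopal \cite{BPSZ}.
Holleben and Yang searched for one that is not even matroidal, and asked whether all Bier spheres are realizable
as oriented matroids \cite[Question 5.4]{HY}. We prove that they are (Theorem \ref{bier}).
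The two constructions follow the same pattern, as shown in the table.

\begin{table}[ht]\centering
\begin{tabular}{|p{3.2cm}||p{5cm}|p{5cm}|}\hline
 & Neighborly spheres & Bier spheres\\ \hline\hline
realizable input & vertices of a cyclic polytope & facets of a cube\\ \hline
combinatorial input & ideal $I$ of $k$-subsets of $[n]$ & simplicial complex $K$ on $[n]$\\ \hline
new element & a point whose side of $R$ is given by the two halves of $R$ & a pseudohyperplane separating $K$ from its complement\\ \hline
matroid polytope & the extension, and also its contraction by the new element & the contraction by the new element, with interior points deleted\\ \hline
\end{tabular}
\end{table}

\section{Combinatorial background}
We collect the facts about oriented matroids that we use, all of which can be found in \cite{BLSWZ}.
Signs are identified with the numbers $1$, $-1$, and $0$.
For sign vectors $Y,Z\in\{+,-,0\}^E$, we write $Y\leq Z$ if $Z$ agrees with $Y$ wherever $Y$ is nonzero.
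The {\bf composition} $Y\circ Z$ is equal to $Y$ where $Y$ is nonzero and to $Z$ elsewhere.

An oriented matroid $\cM$ on $E$ is given by its set of {\bf covectors}, which contains $0$, is closed under negation and composition,
and satisfies the elimination axiom: if $Y$ and $Z$ are covectors with $Y_e=-Z_e\neq 0$, then there is a covector that vanishes at $e$
and agrees with $Y\circ Z$ at every element where $Y$ and $Z$ do not have opposite nonzero signs.
The minimal nonzero covectors are the {\bf cocircuits}. If $\cM$ has rank $r$, then their zero sets are the flats of rank $r-1$,
and a cocircuit is determined up to sign by its zero set.
Every nonzero covector $Z$ is a composition of cocircuits $Y\leq Z$.
A sign vector is a covector if and only if its entrywise product with each circuit is either zero or takes both signs.
The {\bf contraction} $\cM/e$ is given by the covectors that vanish at $e$.

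The oriented matroid $\cM$ is {\bf uniform} if its chirotope $\chi$ is nonzero on every $r$-tuple of distinct elements.
In this case, the cocircuit with zero set $R$ is $e\mapsto\chi(R,e)$, and the circuit supported on $z_1,\ldots,z_{r+1}$ is
\begin{equation}\label{circuit}
z_i\;\longmapsto\;(-1)^i\,\chi(z_1,\ldots,\widehat{z_i},\ldots,z_{r+1}),
\end{equation}
both up to a global sign. Whenever a set appears as an argument of $\chi$, its elements are listed in increasing order.

We say that $\cM$ is {\bf acyclic} if $(+,\ldots,+)$ is a covector. A {\bf proper face} of $\cM$ is the zero set of a nonzero covector with no negative entries,
and a {\bf facet} is a maximal proper face. If $\cM$ is acyclic and uniform of rank $d+1$, then its proper faces form
a simplicial $(d-1)$-sphere $\partial\cM$ \cite[\S 9.1]{BLSWZ}. The facets are the $d$-sets $R$ for which
$\chi(R,e)$ is independent of $e\notin R$.

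\begin{definition}
A {\bf matroid polytope} of dimension $d$ is an acyclic oriented matroid of rank $d+1$ in which every element is by itself a proper face.
It is {\bf neighborly} if it is uniform and every set of at most $\lfloor d/2\rfloor$ elements is a proper face.
A simplicial sphere is {\bf matroidal} if it is isomorphic to $\partial\cM$ for a uniform matroid polytope $\cM$.
\end{definition}

\begin{lemma}\label{balanced}
Let $\cM$ be uniform of rank $2k+1$, with $k\geq 1$. If the entries of every circuit sum to zero, then $\cM$ is a neighborly matroid polytope.
\end{lemma}

\begin{proof}
Each circuit has $k+1$ entries of each sign. If $|F|\leq k$, then each circuit takes both signs outside of $F$.
The sign vector that is $0$ on $F$ and $+$ elsewhere is therefore a covector.
\end{proof}

\begin{remark}\label{rigid}
Lemma \ref{balanced} is well known, and so is its converse \cite{Sturmfels}.
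By Equation \eqref{circuit}, reversing the sign of one basis changes exactly one entry of each circuit that contains this basis.
Thus two neighborly matroid polytopes of dimension $2k$ with at least $2k+2$ elements never differ in just one basis.
\end{remark}

Now let $V$ be a real vector space of dimension $r$, and let $(\ell_e)_{e\in E}$ be nonzero linear forms that span $V^*$.
The sign vectors $(\sign\ell_e(v))_{e\in E}$ for $v\in V$ are the covectors of an oriented matroid $\cM$ of rank $r$, and such oriented matroids are called {\bf realizable}.
By a {\bf line} or a {\bf plane} of the arrangement, we mean a subspace of dimension one or two that is the common zero set
of some of the forms $\ell_e$. The two halves of a line are called {\bf rays}, and the rays are in bijection with the cocircuits of $\cM$.
We need the following case of Las Vergnas's description of single-element extensions \cite{LV}; see also \cite[\S 7.1]{BLSWZ}.

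\begin{theorem}[Las Vergnas]\label{LV}
Let $\sigma$ be a function from the set of rays to $\{+,-\}$. Suppose that, on each plane of the arrangement,
$\sigma$ agrees with the sign of some linear form. Then there is a unique oriented matroid $\cN$ of rank $r$
on $E\sqcup\{p\}$ that restricts to $\cM$ and has $(Y,\sigma(Y))$ as a cocircuit for each cocircuit $Y$ of $\cM$.
\end{theorem}

The linear form may depend on the plane, which is why $\cN$ need not be realizable.
The next lemma is standard, and will be used only in Section \ref{sec:bier}.

\begin{lemma}\label{section}
In the setting of Theorem \ref{LV}, a nonzero covector $Z$ of $\cM$ is a covector of $\cN/p$ if and only if
$\sigma$ takes both values on the cocircuits $Y\leq Z$.
\end{lemma}

\begin{proof}
Choose a covector $\tilde Z$ of $\cN$ that restricts to $Z$. For any cocircuit $Y\leq Z$, we have
$(Y,\sigma(Y))\circ\tilde Z=(Z,\sigma(Y))$. If $\sigma$ takes both values, then $(Z,+)$ and $(Z,-)$ are covectors of $\cN$,
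and eliminating $p$ gives $(Z,0)$.

Conversely, suppose that $(Z,0)$ is a covector. Composing it with $\pm(Y,\sigma(Y))$ for any cocircuit $Y\leq Z$ shows that
$(Z,\epsilon)$ is a covector for each $\epsilon\in\{+,-\}$. Hence $\cN$ has a cocircuit $(W,\epsilon)\leq(Z,\epsilon)$.
Its zero set has rank $r-1$ and does not contain $p$, so $W$ is a cocircuit of $\cM$. The cocircuits $(W,\epsilon)$
and $(W,\sigma(W))$ have the same zero set, so $\sigma(W)=\epsilon$.
\end{proof}

\section{Neighborly matroid polytopes from order ideals}
Fix $k\geq 1$ and $n\geq 2k+2$. Let $V$ be the space of real polynomials of degree at most $2k$, and consider the linear forms
given by evaluation at $1,\ldots,n$. They define the oriented matroid of the cyclic $2k$-polytope, whose chirotope is
positive on all increasing tuples. For $X\subset[n]$, let
$$f_X(t):=\prod_{x\in X}(t-x).$$
The lines of the arrangement are spanned by the polynomials $f_R$ with $|R|=2k$. The planes are the spaces
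$\R\{f_X,tf_X\}$ with $|X|=2k-1$.

Given two sets $S=\{s_1<\cdots<s_j\}$ and $T=\{t_1<\cdots<t_j\}$ of the same size, we write $S\leq T$ if $s_i\leq t_i$ for all $i$.
Let $I$ be an {\bf order ideal} of $k$-subsets of $[n]$, so that $S\leq T\in I$ implies $S\in I$.
Put $s(T):=+$ if $T\in I$ and $s(T):=-$ otherwise. For $R=\{r_1<\cdots<r_{2k}\}$, we define
$$\odd(R):=\{r_1,r_3,\ldots,r_{2k-1}\},\qquad \even(R):=\{r_2,r_4,\ldots,r_{2k}\},$$
and
$$\sigma(R):=s(\odd(R))\cdot s(\even(R)).$$
Since $\odd(R)\leq\even(R)$, this is the rule stated in the introduction.

\begin{lemma}\label{one change}
Let $X\subset[n]$ have $2k-1$ elements. As $c$ increases through $[n]\smallsetminus X$, the sign $\sigma(X\cup\{c\})$ changes at most once.
\end{lemma}

\begin{proof}
Let $O_c:=\odd(X\cup\{c\})$ and $E_c:=\even(X\cup\{c\})$. If $c<c'$, then $X\cup\{c\}\leq X\cup\{c'\}$,
so $O_c\leq O_{c'}$ and $E_c\leq E_{c'}$. Each of the two factors $s(O_c)$ and $s(E_c)$ therefore changes sign at most once,
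and it is enough to show that one of them is constant.

Write $X=\{x_1<\cdots<x_{2k-1}\}$, and let $T:=\{x_1,x_3,\ldots,x_{2k-1}\}$.
If $X\cup\{c\}=\{r_1<\cdots<r_{2k}\}$, then $r_j\leq x_j\leq r_{j+1}$ for all $j$. Taking $j$ odd, we obtain
$$O_c\;\leq\;T\;\leq\;E_c$$
for every $c$. If $T\in I$, then $s(O_c)=+$ for every $c$. If $T\notin I$, then $s(E_c)=-$ for every $c$.
\end{proof}

\begin{proposition}\label{extension}
There is a uniform oriented matroid $\cM(I)$ of rank $2k+1$ on $[n]\sqcup\{p\}$ whose chirotope satisfies
$$\chi(Z)=+\qquad\text{and}\qquad\chi(R,p)=\sigma(R)$$
for all $Z,R\subset[n]$ with $|Z|=2k+1$ and $|R|=2k$.
\end{proposition}

\begin{proof}
Assign the sign $\pm\sigma(R)$ to the ray through $\pm f_R$. The rays in the plane $\R\{f_X,tf_X\}$ are those through
$\pm(t-c)f_X$ for $c\in[n]\smallsetminus X$. By Lemma \ref{one change}, there are $\alpha,\beta\in\R$ such that
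$\sigma(X\cup\{c\})=\sign(\alpha-\beta c)$ for all such $c$. The linear form that takes $tf_X$ to $\alpha$ and $f_X$ to $\beta$
then has the required signs, so Theorem \ref{LV} provides an extension $\cM(I)$.

Normalize its chirotope to be positive on increasing tuples from $[n]$. Then $\chi(R,e)=\sign f_R(e)$ for all $e\in[n]$.
The cocircuit $e\mapsto\chi(R,e)$ is therefore the extension of the cocircuit given by $f_R$, and so $\chi(R,p)=\sigma(R)$.
Since $\sigma$ is never zero, $\cM(I)$ is uniform.
\end{proof}

\begin{example}
If $I$ is empty, then $\sigma$ is identically $+$, and $\cM(I)$ is the cyclic polytope with $n+1$ vertices.
If $k=1$ and $I=\{\{1\},\ldots,\{a\}\}$, then $\sigma(R)=\sign f_R(a+\frac12)$, and $\cM(I)$ is the polygon
obtained by inserting a vertex after $a$.
\end{example}

\begin{remark}
Sign functions with the property in Lemma \ref{one change} are, after complementing sets, the elements of a higher Bruhat order.
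Their relation to extensions of cyclic arrangements and to tilings of cyclic zonotopes is developed in \cite{Ziegler}.
A general function of this kind does not give a neighborly extension. The next result uses the product form of $\sigma$.
\end{remark}

\begin{proposition}\label{neighborly}
For every order ideal $I$, $\cM(I)$ is a neighborly matroid polytope of dimension $2k$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{balanced}. Circuits that avoid $p$ alternate in sign, so their entries sum to zero.
Let $Z=\{z_1<\cdots<z_{2k+1}\}\subset[n]$, and put
$$O_i:=\odd(Z\smallsetminus\{z_i\})\qquad\text{and}\qquad E_i:=\even(Z\smallsetminus\{z_i\}).$$
By Equation \eqref{circuit}, the circuit supported on $Z\cup\{p\}$ has entry $+1$ at $p$ and entry $(-1)^is(O_i)s(E_i)$ at $z_i$.
We must therefore prove that
\begin{equation}\label{sum}
\sum_{i=1}^{2k+1}(-1)^i\,s(O_i)\,s(E_i)=-1.
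\end{equation}
The increasing lists $Z\smallsetminus\{z_i\}$ and $Z\smallsetminus\{z_{i+1}\}$ differ only in position $i$, where the first has $z_{i+1}$
and the second has $z_i$. It follows that
\begin{align*}
&E_1=E_2\;\geq\;E_3=E_4\;\geq\;\cdots\;\geq\;E_{2k-1}=E_{2k}\;\geq\;E_{2k+1},\\
&O_1\;\geq\;O_2=O_3\;\geq\;O_4=O_5\;\geq\;\cdots\;\geq\;O_{2k}=O_{2k+1}.
\end{align*}
Moreover, $E_{2k+1}$ and $O_1$ are both equal to $T:=\{z_2,z_4,\ldots,z_{2k}\}$.

If $T\in I$, then $s(O_i)=+1$ for all $i$. The first $2k$ terms of \eqref{sum} cancel in pairs, leaving $-s(T)=-1$.
If $T\notin I$, then $s(E_i)=-1$ for all $i$. The last $2k$ terms cancel in pairs, leaving $s(T)=-1$.
\end{proof}

A set $F\subset[n]$ is a proper face of $\cM(I)/p$ if and only if $F\cup\{p\}$ is a proper face of $\cM(I)$.
This gives examples in odd dimension, as well.

\begin{corollary}\label{odd}
If $k\geq 2$, then $\cM(I)/p$ is a neighborly matroid polytope of dimension $2k-1$.
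\end{corollary}

\begin{remark}
Suppose that $T\subset[n-1]$ has $k$ elements, no two consecutive, and let $T+1:=\{t+1\mid t\in T\}$.
Then $T\cup(T+1)$ is a facet of the cyclic polytope, and it fails to be a facet of $\cM(I)$ exactly when $T\in I$ and $T+1\notin I$.
Such differences between an ideal and its translate are the relative squeezed balls of \cite{NZ},
and the idea of using them to make neighborly spheres is due to Novik and Zheng.
What is added here is a sign rule on all $2k$-subsets, and not only on facets, that satisfies the oriented matroid axioms.
\end{remark}

\section{Facets and enumeration}
In this section we assume that $k\geq 2$, and we exhibit a large family of ideals that give different spheres.
Let $\cS$ be the collection of sets $T=\{t_1<\cdots<t_k\}\subset[n-1]$ such that
$$t_2\geq t_1+3\qquad\text{and}\qquad t_{j+1}\geq t_j+2\;\;\text{ for $2\leq j<k$}.$$
Subtracting $j$ from $t_j$ for each $j\geq 2$ identifies $\cS$ with the collection of $k$-subsets of $[n-k-1]$.
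The sum $\Sigma T$ of the elements of $T$ lies between $1$ and $kn$, so we may fix an integer $m$ for which
$\cS_m:=\{T\in\cS\mid\Sigma T=m\}$ satisfies
\begin{equation}\label{level}
|\cS_m|\;\geq\;\frac{1}{kn}\binom{n-k-1}{k}.
\end{equation}
For any $U\subset\cS_m$, let $I_U$ consist of $U$ together with all $k$-subsets of $[n]$ whose sum is less than $m$.
This is an order ideal, because $S\leq T$ and $S\neq T$ imply that $\Sigma S<\Sigma T$.

\begin{proposition}\label{recover}
Let $T\in\cS_m$, and let $X:=\big(T\cup(T+1)\big)\smallsetminus\{t_1\}$. The following are equivalent:
\begin{itemize}
\item[i.] $X\cup\{p\}$ is a facet of $\cM(I_U)$
\item[ii.] $X$ is a facet of $\cM(I_U)/p$
\item[iii.] $T\in U$.
\end{itemize}
\end{proposition}

\begin{proof}
Conditions (i) and (ii) both say that
$$\chi(X,c,p)=\sign f_X(c)\cdot\sigma(X\cup\{c\})$$
is independent of $c\in[n]\smallsetminus X$. The set $X$ consists of $t_1+1$ followed by $k-1$ pairs of consecutive integers,
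and it does not contain $t_1+2$. For $c\in[n]\smallsetminus X$, the number $f_X(c)$ is therefore negative if $c\leq t_1$ and positive if $c\geq t_1+2$.
By Lemma \ref{one change}, conditions (i) and (ii) hold if and only if
$$\sigma(X\cup\{t_1\})\neq\sigma(X\cup\{t_1+2\}).$$
The odd and even parts of $X\cup\{t_1+2\}$ have sums $m+1$ and $m+k+1$. Neither lies in $I_U$, so the right-hand side is $+$.
The odd and even parts of $X\cup\{t_1\}$ are $T$ and $T+1$. Since $T+1\notin I_U$, the left-hand side is $-s(T)$.
The two sides differ exactly when $T\in U$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For each $d\geq 5$, there is a constant $c>0$ such that, for all sufficiently large $N$, there are at least
$$2^{\,c\,N^{\lfloor(d-1)/2\rfloor}}$$
neighborly matroid polytopes of dimension $d$ with $N$ elements whose boundary spheres are pairwise nonisomorphic.
\end{theorem}

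\begin{proof}
Let $k:=\lceil d/2\rceil\geq 3$, so that $k-1=\lfloor(d-1)/2\rfloor$.
If $d$ is even, put $n=N-1$ and take the oriented matroids $\cM(I_U)$.
If $d$ is odd, put $n=N$ and take the oriented matroids $\cM(I_U)/p$.
By Proposition \ref{neighborly} and Corollary \ref{odd}, these are neighborly matroid polytopes of dimension $d$.
By Proposition \ref{recover}, their boundaries are $2^{|\cS_m|}$ different complexes on the same $N$ vertices,
so they represent at least $2^{|\cS_m|}/N!$ isomorphism classes.
Equation \eqref{level} gives $|\cS_m|=\Omega(N^{k-1})$, and $\log N!=o(N^{k-1})$ because $k\geq 3$.
\end{proof}

\begin{corollary}\label{almost all}
Fix $d\geq 5$. As $N\to\infty$, the proportion of neighborly matroid polytopes of dimension $d$ on $N$ elements that are realizable
tends to zero. So does the proportion of their boundary spheres that are polytopal.
Both statements hold for labeled objects and for isomorphism classes.
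\end{corollary}

\begin{proof}
For fixed $d$, configurations of $N$ labeled points in general position in $\R^d$ have only $2^{O(N\log N)}$ different
oriented matroids \cite{GP,Alon}. This bounds the numerator in each case. By Theorem \ref{main},
each denominator is $2^{\Omega(N^2)}$.
\end{proof}

The total number of polytopes with $N$ labeled vertices, in all dimensions, is $2^{O(N^3)}$ \cite{Alon}.
The contrast with matroid polytopes is greatest when the dimension is proportional to $N$.

\begin{corollary}\label{double}
Let $\phi:=(1+\sqrt5)/2$. The boundaries of the even-dimensional neighborly matroid polytopes with $N$ elements
represent $2^{\Omega(\phi^N/N^3)}$ isomorphism classes of spheres.
\end{corollary}

\begin{proof}
Let $n=N-1$. The sum $\sum_k\binom{n-k-1}{k}$ is the Fibonacci number $F_n$, so its largest term is at least $F_n/n$.
For large $n$, the corresponding $k$ satisfies $k\geq 2$ and $n\geq 2k+2$, since all other terms are at most $n$.
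For this $k$, Equation \eqref{level} gives $|\cS_m|\geq F_n/n^3$. Proposition \ref{recover} then yields at least
$2^{F_n/n^3}/N!$ isomorphism classes.
\end{proof}

\begin{remark}
By the upper bound theorem \cite{Stanley}, a simplicial $(d-1)$-sphere with $N$ vertices has $O(N^{\lfloor d/2\rfloor})$ facets,
so there are at most $2^{O(N^{\lfloor d/2\rfloor}\log N)}$ such spheres. For odd $d$, the exponent in Theorem \ref{main} is therefore
optimal up to a logarithmic factor. For even $d$, a gap of $N\log N$ remains.
When $d=4$, there are only $2^{O(N)}$ order ideals, which is too few to extend Corollary \ref{almost all} to that case.
\end{remark}

\section{Matroid polytopes from simplicial complexes}\label{sec:bier}
Let $n\geq 2$, and let $K$ be a simplicial complex on $[n]$ with $\emptyset\in K$ and $[n]\notin K$.
We do not require $K$ to contain every singleton. Let $E:=\{x_1,\ldots,x_n,y_1,\ldots,y_n\}$.
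For disjoint $A,B\subset[n]$, put
$$F(A,B):=\{x_i\mid i\in A\}\cup\{y_i\mid i\in B\}.$$
The {\bf Bier sphere} of $K$ is the complex
$$\Bier(K):=\big\{F(A,B)\;\big|\;A\cap B=\emptyset,\;A\in K,\;[n]\smallsetminus B\notin K\big\}.$$
It is a simplicial sphere of dimension $n-2$ \cite{BPSZ}. Its vertex set $E_K$ may be smaller than $E$.

We regard the elements of $E$ as linear forms on $\R^{n+1}$, with coordinates $t_0,\ldots,t_n$, by putting
$$x_i=t_0-t_i\qquad\text{and}\qquad y_i=t_i.$$
Let $\cQ$ be the resulting oriented matroid of rank $n+1$. The region where all of the forms are nonnegative is the cone over the cube
$\{1\}\times[0,1]^n$. Let $e_0,\ldots,e_n$ be the standard basis, so that the vertices of the cube are
the points $v_S:=e_0+\sum_{i\in S}e_i$ for $S\subset[n]$.

Consider the common zero set $L$ of some of the forms. If $t_0$ does not vanish identically on $L$, then at most one of
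$x_i$ and $y_i$ vanishes on $L$ for each $i$, and $L$ is the linear span of a face of the cube.
Otherwise, $L$ is spanned by some of $e_1,\ldots,e_n$. The rays of the arrangement are thus those through $\pm v_S$ and $\pm e_i$ for $i\geq 1$.
We define
$$\sigma(e_i):=+\qquad\text{and}\qquad
\sigma(v_S):=\begin{cases}-&\text{if $S\in K$}\\ +&\text{if $S\notin K$,}\end{cases}$$
and we give opposite signs to opposite rays.

\begin{lemma}\label{cube}
The function $\sigma$ satisfies the hypothesis of Theorem \ref{LV}.
\end{lemma}

\begin{proof}
A plane of the form $\R\{e_i,e_j\}$ contains only the rays through $\pm e_i$ and $\pm e_j$, and there we may use the form $t_i+t_j$.
Every other plane is equal to $\R\{v_S,e_i\}$ for some $i\notin S$. Its rays are those through $\pm e_i$, $\pm v_S$,
and $\pm v_{S\cup\{i\}}=\pm(v_S+e_i)$. Since $K$ is a simplicial complex, the pair $\big(\sigma(v_S),\sigma(v_{S\cup\{i\}})\big)$
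is $(+,+)$, $(-,+)$, or $(-,-)$. We use the form that takes $e_i$ to $1$ and takes $v_S$ to $1$, $-\frac12$, or $-2$, respectively.
\end{proof}

Let $\cN$ be the resulting extension of $\cQ$ by an element $p$. Let $\cQ(K):=\cN/p$, which is an oriented matroid of rank $n$ on $E$.

\begin{example}
Suppose that there are positive weights $w_1,\ldots,w_n$, no subset of which sums to $1$, such that $K$ consists of the sets of total weight less than $1$.
Then $\sigma$ is the sign of the single form $w_1t_1+\cdots+w_nt_n-t_0$, and $\cQ(K)$ is realizable.
In this case the next proposition recovers the polytopality of Bier spheres of threshold complexes \cite{JTZ}.
\end{example}

\begin{proposition}\label{faces}
The oriented matroid $\cQ(K)$ is acyclic, and its proper faces are the elements of $\Bier(K)$.
The same is true of its restriction to $E_K$, which also has rank $n$.
\end{proposition}

\begin{proof}
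The nonzero covectors of $\cQ$ with no negative entries correspond to the nonempty faces of the cube, and their zero sets are the
sets $F(A,B)$ with $A\cap B=\emptyset$. The cocircuits below such a covector are given by the vertices $v_S$ with
$A\subset S\subset[n]\smallsetminus B$. The function $\sigma$ takes both values on these vertices if and only if $A\in K$ and $[n]\smallsetminus B\notin K$.
Lemma \ref{section} now identifies the proper faces of $\cQ(K)$, and the case $A=B=\emptyset$ shows that $\cQ(K)$ is acyclic.

For the second statement, we claim that a covector of $\cQ(K)$ with no negative entries on $E_K$ has no negative entries at all.
Suppose not, and let $Z$ be a counterexample with as few negative entries as possible. Choose $e$ with $Z_e=-$, and eliminate $e$
between $Z$ and $(+,\ldots,+)$. The resulting covector $Z'$ vanishes at $e$ and is positive wherever $Z$ is nonnegative, in particular on $E_K$.
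By minimality, $Z'$ has no negative entries. Its zero set is then a proper face that contains $e\notin E_K$, which is a contradiction.

The claim shows that the restriction to $E_K$ has the same proper faces as $\cQ(K)$. Applying the claim to $Z$ and $-Z$ shows that
a covector $Z$ that vanishes on $E_K$ is zero, so the restriction has rank $n$.
\end{proof}

\begin{theorem}\label{bier}
Every Bier sphere is the boundary of a uniform matroid polytope.
\end{theorem}

\begin{proof}
Let $\chi$ be the chirotope of the restriction of $\cQ(K)$ to $E_K$. Every oriented matroid is a weak map image of a uniform one of the same rank
\cite[\S 7.7]{BLSWZ}. That is, there is a uniform oriented matroid $\widetilde\cM$ of rank $n$ on $E_K$ whose chirotope
agrees with $\chi$ wherever $\chi$ is nonzero.

Let $F$ be a facet of $\Bier(K)$. It has $n-1$ elements, and by Proposition \ref{faces} it is the zero set of a cocircuit with no negative entries.
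Hence $\chi(F,e)$ has the same nonzero value for all $e\in E_K\smallsetminus F$, and the same sign vector is a cocircuit of $\widetilde\cM$.
No vertex of a sphere lies in every facet, so the composition of these cocircuits is $(+,\ldots,+)$, and $\widetilde\cM$ is acyclic.
The $(n-2)$-sphere $\partial\widetilde\cM$ contains the $(n-2)$-sphere $\Bier(K)$, so the two are equal.
In particular, every element of $E_K$ is a vertex, and $\widetilde\cM$ is a matroid polytope.
\end{proof}

\begin{remark}
There are doubly exponentially many Bier spheres as a function of $n$, so almost all of them are not polytopal \cite{BPSZ}.
Theorem \ref{bier} shows that this cannot be detected, for any one of them, by the nonexistence of a compatible chirotope.
\end{remark}

\end{document}
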